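\documentclass[11pt,twoside]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\YY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of Existence and Uniqueness\\
for Closed Shell Hartree-Fock Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Griesemer and Hantsch have shown that the Hartree-Fock equations of an atom
with $N$ electrons in prescribed closed shells have exactly one solution if the
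atomic number obeys $Z>(20N+8\sqrt{2N})/\Delta_s$, where $\Delta_s$ is the
hydrogen gap above the outermost shell. We give a short proof of this theorem,
which needs only $Z>12N/\Delta_s$. The unknown in our proof is the mean field, a
bounded operator, and the electron repulsion is controlled by a single form
inequality. For two-electron atoms it follows that the Hartree-Fock ground state
is unique when $Z>32$.
\end{abstract}

\section{Introduction}

Hartree-Fock theory describes the electrons of an atom by $N$ orbitals, each of
which moves in the mean field of the others. For neutral atoms and positive ions
the resulting equations have an energy minimizing solution and infinitely many
further ones \cite{LS1977,Lions1987}. Much less is known about uniqueness,
because the exchange term destroys the convexity of the energy. Griesemer and
Hantsch \cite{GH} proved that, for highly charged ions, every choice of
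completely filled shells determines one and only one solution. The purpose of
this paper is to give a simpler proof of their theorem.

We use the units of \cite{GH}. A point $x=(\mathbf{x},\mu)$ of
$\R^3\times\{1,\ldots,q\}$ consists of a position and a spin, $\int dx$ includes
the sum over the $q$ spin states, and $|x|$, $|x-y|$ refer to the positions
only. By a solution of the Hartree-Fock equations with atomic number $Z$ we mean
$L^2$-orthonormal functions
$\ph_1,\ldots,\ph_N\in H^1(\R^3\times\{1,\ldots,q\})$ and real numbers
$\eps_1,\ldots,\eps_N$ such that
\begin{equation}\label{HFeq}
 \Big(-\Delta-\frac{2Z}{|x|}\Big)\ph_i(x)
 +2\sum_{k=1}^N\int
 \frac{|\ph_k(y)|^2\ph_i(x)-\ph_k(x)\overline{\ph_k(y)}\ph_i(y)}{|x-y|}\,dy
 =\eps_i\ph_i(x)
\end{equation}
in the weak sense. We will see that such functions belong to $H^2$.

\begin{theorem}\label{main1}
Fix integers $q\geq 1$ and $1\leq n_1<\ldots<n_s$, put
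$N=q\sum_{k=1}^s n_k^2$, and assume that
\begin{equation}\label{Z-bound}
   Z>\frac{12N}{\Delta_s},\qquad \Delta_s=n_s^{-2}-(n_s+1)^{-2}.
\end{equation}
Then there is a solution of \eqref{HFeq} with
\begin{equation}\label{ev-bounds}
   \eps_1,\ldots,\eps_N\in\bigcup_{k=1}^s\big[-Z^2/n_k^2,\,-Z^2/(n_k+1)^2\big),
\end{equation}
and all such solutions span the same space. One of them consists of functions
\begin{equation}\label{special-form}
   \ph_{nlm\sigma}(\mathbf{x},\mu)
   =\frac{f_{nl}(|\mathbf{x}|)}{|\mathbf{x}|}Y_{lm}(\mathbf{x})\delta_{\sigma,\mu},
\end{equation}
exactly one for each quadruple with $n\in\{n_1,\ldots,n_s\}$, $0\leq l<n$,
$|m|\leq l$ and $1\leq\sigma\leq q$. Here $Y_{lm}$ are the spherical harmonics.
\end{theorem}

This is the main result, Theorem~1.1, of \cite{GH}, with $12N$ in place of
$20N+8\sqrt{2N}$. It applies in particular to the minimizers, among orthonormal
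$N$-tuples, of the Hartree-Fock functional
\begin{align*}
 \EE^{HF}(\ph_1,\ldots,\ph_N)
 ={}&\sum_{k=1}^N\int|\nabla\ph_k(x)|^2-\frac{2Z}{|x|}|\ph_k(x)|^2\,dx\\
 &+\sum_{i<k}\iint\frac{|\ph_i(x)\ph_k(y)-\ph_k(x)\ph_i(y)|^2}{|x-y|}\,dx\,dy,
\end{align*}
which depends on the span of its arguments only.

\begin{theorem}\label{main2}
Let $n_k=k$ for $k=1,\ldots,s$, let $N=q\sum_{k=1}^s k^2$, and assume
\eqref{Z-bound}. Then $\EE^{HF}$ has a minimizer, and every minimizer spans the
space found in Theorem~\ref{main1}. Hence all minimizers have the same,
spherically symmetric density.
\end{theorem}

Theorem~1.2 of \cite{GH} has $12N+4\sqrt{2N}-4$ in place of $12N$. For $N=q=2$
our condition reads $Z>32$, while $Z\geq 35$ is reached in \cite{GH}.

The idea of the proof is as follows. After scaling, the Fock operator has the
form $h+A$, where $h=-\Delta-2/|x|$ and where the mean field $A$ is bounded. We
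take $A$ as the unknown. The eigenfunctions of $h+A$ in the prescribed shells
generate a new mean field $F(A)$, and we show that $F$ is a contraction in the
operator norm. To do so we keep the direct and the exchange term together. The
field $G_v$ of a normalized orbital $v$, direct minus exchange, satisfies
\begin{equation}\label{idea}
   \sprod{v}{G_uv}=\sprod{u}{G_vu}\qquad\text{and}\qquad 0\leq G_v\leq h+4.
\end{equation}
The identity writes $Z\sprod{v}{(F(A)-F(B))v}$ as a sum of $2N$ matrix elements
of $G_v$. The lower bound lets us apply the Cauchy-Schwarz inequality to them.
The upper bound then replaces $G_v$ by $h+A+4$ or $h+B+4$, and for these
operators the spectral theorem reduces the estimate to an inequality between
real numbers.

The closest earlier work is \cite{GH}, where the contraction principle is
applied to the projection onto the occupied orbitals. This follows the treatment
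of the Dirac-Fock equations by Huber and Siedentop \cite{HubSied2007}. From
\cite{GH} we keep the scaling, the use of the contraction and min-max
principles, and the derivation of symmetry from uniqueness. We also keep the
device of testing one operator on the eigenfunctions of the other, which is used
in \cite[Proposition~3.1]{GH} and is familiar from the work of Davis and Kahan
\cite{DK}. What we add is the use of \eqref{idea} on the set of mean fields. It
removes the trace and Hilbert-Schmidt norms from the argument, and with them the
comparison theorem for spectral projections and the construction of densities of
trace class operators \cite[Proposition~3.1, Lemma~5.1]{GH}. It also removes the
separate Hardy estimates of the direct and exchange terms, the kinetic energy
bounds that they require, and the second fixed point problem for the spin
\cite[Lemma~3.2, Proposition~3.3, Theorem~3.4]{GH}.

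The symmetry and the positivity in \eqref{idea} are standard; they are used, for
example, in the analysis of the Roothaan algorithm \cite{CB2000}. Contraction
arguments for an effective potential are known from lattice models, see
\cite[Appendix~A]{Matos}. Barbaroux, Esteban and S\'er\'e \cite{BES} obtain
locally unique, and therefore symmetric, closed shell solutions of the
Dirac-Fock equations from the implicit function theorem. For variational
existence results on restricted functionals and on excited states we refer to
\cite{Hantsch} and \cite{Lewin,JeonJin}, respectively. The theorems of \cite{GH}
on the Hartree functional and on restricted Hartree-Fock theory are not treated
here.

Section~2 proves \eqref{idea} and locates the eigenvalues of $h+A$. In Section~3
we show that $F$ is a contraction and deduce both theorems.

\section{Notations and Basic Estimates}

Let $\HH=L^2(\R^3\times\{1,\ldots,q\})$, $V(x)=2/|x|$ and $h=-\Delta-V$. We
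recall the textbook facts on hydrogen \cite[Chapter~10]{Teschl}. The operator
$h$ is self-adjoint on $H^2$, with form domain $H^1$ and essential spectrum
$[0,\infty)$. Its negative eigenvalues are $-n^{-2}$, $n\geq 1$, with
multiplicities $qn^2$. If $\YY_l$ is the span of the $Y_{lm}$, $|m|\leq l$, then
separation of variables as in \eqref{special-form} gives
\begin{equation}\label{waves}
   \HH=\bigoplus_{l\geq 0}L^2(\R_+)\otimes(\YY_l\otimes\C^q),\qquad
   h=\bigoplus_{l\geq 0}h_l\otimes 1,
\end{equation}
and the negative spectrum of $h_l$ consists of the simple eigenvalues $-n^{-2}$,
$n>l$. Expectation values of $h$ and inequalities involving $h$ are meant in the
sense of forms on $H^1$.

The field generated by an orbital $u\in H^1$ is the operator
\begin{equation}\label{def-G}
   (G_uv)(x):=\int V(x-y)\Big(|u(y)|^2v(x)-u(x)\overline{u(y)}v(y)\Big)\,dy.
\end{equation}
Upon replacing $\ph_i(\mathbf{x},\mu)$ by $Z^{3/2}\ph_i(Z\mathbf{x},\mu)$ and
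$\eps_i$ by $Z^2e_i$, the problem \eqref{HFeq}, \eqref{ev-bounds} turns into
\begin{equation}\label{HFeq2}
   \Big(h+\frac1Z\sum_{k=1}^NG_{\ph_k}\Big)\ph_i=e_i\ph_i,\qquad
   e_i\in\Omega:=\bigcup_{k=1}^s\big[-n_k^{-2},-(n_k+1)^{-2}\big).
\end{equation}
This scaling preserves orthonormality and the form \eqref{special-form}, so we
work with \eqref{HFeq2} from now on.

\begin{lemma}\label{field}
For $u,v\in H^1$ the operator $G_u$ is bounded and self-adjoint, and
\begin{itemize}
\item[(i)] $\sprod{v}{G_uv}=\sprod{u}{G_vu}$,
\item[(ii)] $0\leq G_u\leq\sprod{u}{(h+4)u}$,
\item[(iii)] $0\leq G_v\leq h+4$ if $\|v\|=1$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling, $h\geq-1$ is equivalent to $V\leq-\frac12\Delta+2$. The same bound
holds for each translate $V(x-\cdot)$, and adding the two gives
$V(x-\cdot)\leq h+4$. The direct term in \eqref{def-G} is therefore
multiplication by a function with values in $[0,\sprod{u}{(h+4)u}]$. By the
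Cauchy-Schwarz inequality the exchange term is bounded as well, and for all
$v\in\HH$,
$$
   \sprod{v}{G_uv}=\frac12\iint V(x-y)\,|u(x)v(y)-v(x)u(y)|^2\,dx\,dy.
$$
This proves (i) and $G_u\geq 0$. The exchange term contributes
$-\iint\overline{g(x)}V(x-y)g(y)\,dx\,dy$ with $g=\overline{u}v$. This is at
most zero, because the Coulomb kernel is positive definite
\cite[Theorem~9.8]{LiebLoss}. Hence (ii) holds, and (iii) follows from (i) and
(ii).
\end{proof}

We set
$$
   a:=\frac{4N}{Z},\qquad\delta:=\Delta_s-a.
$$
Then $\delta<1$, and assumption \eqref{Z-bound} says that $2a<\delta$. Since
$n^{-2}-(n+1)^{-2}$ decreases with $n$, any two of the intervals
$$
   I_n:=[-n^{-2},-n^{-2}+a]\quad(1\leq n\leq n_s),\qquad
   I_\infty:=[-(n_s+1)^{-2},\infty)
$$
are at least $\delta$ apart. The intervals $I_{n_1},\ldots,I_{n_s}$ lie in
$\Omega$, and the others do not meet $\Omega$.

\begin{lemma}\label{eigenvalues}
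Let $T$ be $h$ or one of the $h_l$, and let $A$ be a self-adjoint operator on
the same space with $0\leq A\leq a$. Then
$\spec(T+A)\subset I_1\cup\ldots\cup I_{n_s}\cup I_\infty$, and for $n\leq n_s$
the spectral projection $\chi_{I_n}(T+A)$ has rank $\dim\ker(T+n^{-2})$.
\end{lemma}

\begin{proof}
The min-max values \cite[Theorem~XIII.1]{RS4} obey
$E_j(T)\leq E_j(T+A)\leq E_j(T)+a$. So if $E_j(T)=-n^{-2}$, then $E_j(T+A)$ lies
in $I_n$ for $n\leq n_s$ and in $I_\infty$ otherwise. Since
$\lim_jE_j(T+A)\geq 0$, the negative spectrum of $T+A$, with multiplicities,
consists of the negative values $E_j(T+A)$.
\end{proof}

\section{Solving for the Mean Field}

Let $\MM$ be the set of self-adjoint operators $A$ on $\HH$ with
$0\leq A\leq a$. It is complete with respect to the operator norm. For $A\in\MM$
the projection $P_A:=\chi_\Omega(h+A)$ has rank $N$, by
Lemma~\ref{eigenvalues}. We pick an orthonormal basis $\ph_1,\ldots,\ph_N$ of
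$\ran P_A$ consisting of eigenfunctions of $h+A$, and we define
$$
   F(A):=\frac1Z\sum_{k=1}^NG_{\ph_k}.
$$
The choice of the basis does not matter, since by Lemma~\ref{field}~(i),
\begin{equation}\label{dual}
   Z\sprod{v}{F(A)v}=\sum_{k=1}^N\sprod{\ph_k}{G_v\ph_k}=\tr(G_vP_A),
   \qquad v\in H^1.
\end{equation}

\begin{proposition}\label{contraction}
$F$ maps $\MM$ into itself, and for all $A,B\in\MM$,
$$
   \|F(A)-F(B)\|\leq\frac{2a}{\delta}\|A-B\|.
$$
\end{proposition}

\begin{proof}
Let $\ph$ be a normalized eigenfunction of $h+A$ with eigenvalue $e\in\Omega$.
As $A\geq 0$ and $e<0$,
\begin{equation}\label{energy}
   \sprod{\ph}{(h+4)\ph}\leq e+4\leq 4.
\end{equation}
Thus $0\leq G_\ph\leq 4$ by Lemma~\ref{field}~(ii), which proves that
$F(A)\in\MM$.

Next we estimate $r:=(1-P_B)\ph$. Let $\lambda\in\spec(h+B)\setminus\Omega$. By
Lemma~\ref{eigenvalues}, $e$ has distance at least $\delta$ from both $\lambda$
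and $0\in I_\infty$. Hence $t:=|\lambda-e|/\delta\geq 1$ and
$\lambda\leq e+\delta t\leq\delta(t-1)$, so that $\lambda+4\leq t+3\leq 4t^2$.
By the spectral theorem for $h+B$, and because $(h+B-e)\ph=(B-A)\ph$,
\begin{equation}\label{remainder}
   \sprod{r}{(h+4)r}\leq\sprod{r}{(h+B+4)r}
   \leq\frac{4}{\delta^2}\|(h+B-e)\ph\|^2\leq\frac{4}{\delta^2}\|A-B\|^2.
\end{equation}
Now let $v\in H^1$ be normalized. Since $0\leq G_v\leq h+4$, the Cauchy-Schwarz
inequality, \eqref{energy} and \eqref{remainder} give
\begin{equation}\label{element}
   |\sprod{\ph}{G_v(1-P_B)\ph}|
   \leq\sprod{\ph}{G_v\ph}^{1/2}\sprod{r}{G_vr}^{1/2}
   \leq\frac4\delta\|A-B\|.
\end{equation}

Let $(\ph_k)$ and $(\psi_k)$ be the bases that define $F(A)$ and $F(B)$. From
\eqref{dual} and $P_A-P_B=(1-P_B)P_A-P_B(1-P_A)$ we obtain
$$
   Z\sprod{v}{(F(A)-F(B))v}
   =\sum_{k=1}^N\sprod{\ph_k}{G_v(1-P_B)\ph_k}
   -\sum_{k=1}^N\sprod{G_v(1-P_A)\psi_k}{\psi_k}.
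$$
The bound \eqref{element} applies to each of these $2N$ terms, with $A$ and $B$
interchanged in the second sum. This proves the proposition, since $8N/Z=2a$,
$F(A)-F(B)$ is self-adjoint, and $H^1$ is dense in $\HH$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main1}}]
\emph{Existence.} Since $2a<\delta$, the map $F$ has exactly one fixed point
$A\in\MM$. The equation $A=F(A)$ says that every orthonormal basis of $\ran P_A$
consisting of eigenfunctions of $h+A$ solves \eqref{HFeq2}.

\emph{Uniqueness.} Let $\psi_1,\ldots,\psi_N$ be any solution of \eqref{HFeq2}.
The operator $B:=Z^{-1}\sum_kG_{\psi_k}$ is bounded and non-negative. So the
$\psi_k$ belong to $H^2$ and are eigenfunctions of $h+B$ with eigenvalues in
$\Omega$. They obey \eqref{energy}, and hence $B\in\MM$ by
Lemma~\ref{field}~(ii). As $P_B$ has rank $N$, the $\psi_k$ form a basis of its
range. Therefore $F(B)=B$, so $B=A$, and the $\psi_k$ span $\ran P_A$.

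\emph{Form of the orbitals.} The group $SO(3)\times U(q)$ acts on $\HH$ by the
unitary operators $(Wu)(\mathbf{x},\cdot)=Su(R^{-1}\mathbf{x},\cdot)$, where
$R\in SO(3)$ and $S\in U(q)$. They commute with $h$. Moreover
$WG_uW^*=G_{Wu}$, because $V$ is radial and $S$ preserves the spin sums in
\eqref{def-G}. It follows that $F(WAW^*)=WF(A)W^*=WAW^*$, and thus $WAW^*=A$ by
the uniqueness of the fixed point. The representations $\YY_l\otimes\C^q$ in
\eqref{waves} are irreducible and pairwise inequivalent. By Schur's lemma,
$$
   A=\bigoplus_{l\geq 0}A_l\otimes 1,\qquad 0\leq A_l\leq a.
$$
For $n\in\{n_1,\ldots,n_s\}$ and $l<n$, Lemma~\ref{eigenvalues} provides a
normalized eigenfunction $f_{nl}$ of $h_l+A_l$ with eigenvalue in
$I_n\subset\Omega$. The corresponding functions \eqref{special-form} are
orthonormal eigenfunctions of $h+A$ in $\ran P_A$, and their number is
$q\sum_k\sum_{l<n_k}(2l+1)=N$. So they are a basis of $\ran P_A$, and hence a
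solution.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main2}}]
Like \cite{GH}, we use the following result of Lieb and Simon \cite{LS1977}. If
$Z>N-1$, then $\EE^{HF}$ has a minimizer, and the span of any minimizer has a
basis that solves \eqref{HFeq} with the $N$ lowest eigenvalues of its Fock
operator. After scaling, this operator is $h+Z^{-1}\sum_kG_{\ph_k}$, which lies
between $h$ and $h+\frac NZ(h+4)$ by Lemma~\ref{field}~(iii). Since
$E_N(h)=-s^{-2}$, the min-max principle places its $N$ lowest eigenvalues in
$[-1,-s^{-2}+a]\subset\Omega$. Hence Theorem~\ref{main1} applies. The density of
the orbitals \eqref{special-form} is spherically symmetric because
$\sum_m|Y_{lm}|^2$ is constant.
\end{proof}

\end{document}
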